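\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lb}{L_{\mathfrak b(\pi)}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Tableau bases in the minimal nilpotent orbit]{A short construction of tableau bases for admissible modules in the minimal nilpotent orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny, Hern\'andez Morales and Ramirez described the simple admissible highest weight and $\mathfrak{sl}_2$-induced modules in the minimal nilpotent orbit of $\mathfrak{sl}_{n+1}$ by Gelfand--Tsetlin tableaux. We give a short proof of their theorem. The modules are obtained from finite-dimensional ones by freeing the entries along one edge of a tableau, and a single identity for weights recognizes all of them. We use neither the structure theory of relation modules nor the classification of bounded highest weight modules.
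\end{abstract}

\subjclass[2010]{Primary 17B10, 17B69}
\keywords{Admissible level, minimal nilpotent orbit, Gelfand--Tsetlin tableaux, twisted localization.}

\maketitle

\section{Introduction}

By Zhu's theorem \cite{Zhu96}, the simple positive energy modules of the simple affine vertex algebra $V_k(\g)$ correspond to certain simple $\g$-modules, called \emph{admissible}. At an admissible level their annihilators are known \cite{Ara16}, and one would like to have bases of these modules with an explicit action of $\g$. For $\g=\mathfrak{sl}_{n+1}$ this problem was taken up in \cite{AFR17} by means of Gelfand--Tsetlin tableaux. Futorny, Hern\'andez Morales and Ramirez \cite{FMR} treated the minimal nilpotent orbit in every rank $n\geq2$, using the \emph{relation modules} of \cite{FRZ19}.

We give short proofs of Theorems 1.1 and 1.2 of \cite{FMR}. Let $\Gamma$ be the standard Gelfand--Tsetlin subalgebra. The first theorem concerns twisted localization (cf.\ Theorem \ref{th:loc}).

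\begin{Th}\label{main1}
If $f=E_{21}$ is injective on a $\Gamma$-relation module $M$, then $D_f^xM$ is again a $\Gamma$-relation module for every $x\in\CC$.
\end{Th}

For the main theorem, fix coprime integers $p>n$ and $q\geq1$, and let $k=p/q-n-1$. Put $\lambda_a=\lambda^0-\frac{ap}{q}\varpi_1$, where $a\in\{1,\dots,q-1\}$ and $\lambda^0$ is a dominant integral weight whose Dynkin labels have sum less than $p-n$ (cf.\ Theorems \ref{th:min-hw} and \ref{th:min-ind}).

\begin{Th}\label{main2}
\begin{itemize}
\item[(i)] Each $L(\lambda_a)$, and more generally each admissible $L(\lambda)$ in the minimal orbit, is a bounded $\Gamma$-relation module.
\item[(ii)] Let $\pi$ be any basis of the root system and let $\Lb(\lambda)$ be admissible in the minimal orbit. Let $\beta$ be a $\pi$-positive root with $\langle\lambda+\rho_\pi,\beta^\vee\rangle\notin\Z$, and put $f=f_\beta$ and
$$A_{\pi,\beta}=\{x\in\CC\setminus\Z\mid x+\langle\lambda+\rho_\pi,\beta^\vee\rangle\notin\Z\}.$$
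As $\pi$, $\lambda$, $\beta$ and $x\in A_{\pi,\beta}$ vary, the modules $D^x_f\Lb(\lambda)$ are exactly the simple $\mathfrak{sl}_2$-induced admissible modules in the minimal orbit. Each of them is a bounded $\Gamma_{\mathcal F}$-relation module for some flag $\mathcal F$. One can take $\mathcal F=w\mathcal F_{st}$ for any $w\in W$ with $w\alpha_1=\beta$.
\end{itemize}
\end{Th}

The proof in \cite{FMR} starts from the combinatorial criterion for a set of relations to define a module \cite[Theorem 4.33]{FRZ19}. With it the authors classify the highest weight relation modules, and they take boundedness from \cite[Proposition 8.5]{Mat00}. Part (ii) then needs a second tableau construction, changes of Borel subalgebra, the symmetry of the Dynkin diagram and a case analysis on $\beta$. Later papers extend the results within the same theory. Other orbits are treated in \cite{FMK23}. Highest weight tableaux for arbitrary Borel subalgebras are found in \cite{AMR24} from formulas for non-simple root vectors, provided that the relations define a module. An affine analogue of the tableau bases for dominant weights is given in \cite{BMRT26}.

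Our proof replaces these steps by one family of modules (Proposition \ref{pro:family}) and one identity for their weights, formula \eqref{eq:key}. The identity finds the highest weight under a mild condition on the Borel subalgebra. That condition is automatic both for the standard Borel subalgebra and when $\beta=\alpha_1$, so the same statement gives the tableaux in (i) and in (ii). Apart from textbook facts and the definition of twisted localization, we quote two results. One is the classical Gelfand--Tsetlin theorem. The other is the list of admissible highest weights, which is also the starting point of \cite{FMR}. The classification of all highest weight relation modules in \cite{FMR} is not needed, and we do not reprove it.

Several ingredients are borrowed, although we prove what we use. Continuation from finite-dimensional modules is the method behind the generic modules of \cite{DFO94} and the removal of relations in \cite{FRZ19}. Admissibility and simplicity in Proposition \ref{pro:family} are easy special cases of results of \cite{FRZ19}. For $t=1$ the family goes back to Mazorchuk \cite{Maz03}, and it also appears in \cite[Section 5.3]{FMR}. That twisting shifts the bottom entry of a tableau was observed in \cite{FMR}, and twisting a module until a highest weight vector appears is Mathieu's idea \cite{Mat00}. Our contribution is the reduction of the theorem to this one family by means of \eqref{eq:key}.

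\section{Preliminaries}

\subsection{Weight modules}
Let $n\geq2$, $\g=\mathfrak{sl}_{n+1}$ and $U=U(\g)$, and let $\mathfrak h$ be the diagonal Cartan subalgebra. A weight is represented by a vector $\lambda=\sum\lambda_i\varepsilon_i\in\CC^{n+1}$, defined up to adding the same number to all coordinates. Put $\alpha_r=\varepsilon_r-\varepsilon_{r+1}$. The Weyl group $W=S_{n+1}$ acts on $\g$ by $E_{ij}\mapsto E_{w(i)w(j)}$. These automorphisms are inner, so they preserve every two-sided ideal of $U$.

A basis $\pi$ of the root system amounts to a total order $\prec$ on $\{1,\dots,n+1\}$: the root $\varepsilon_i-\varepsilon_j$ is $\pi$-positive when $i\prec j$. If $d_i=\#\{j\mid j\prec i\}$, then the half-sum $\rho_\pi$ of the positive roots is represented by $-\sum d_i\varepsilon_i$. We write $\mathfrak b(\pi)$ for the Borel subalgebra and $\Lb(\lambda)$ for the simple module of highest weight $\lambda$. For the standard basis $\{\alpha_1,\dots,\alpha_n\}$ we write $L(\lambda)$.

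A weight module is \emph{bounded} if the dimensions of its weight spaces have a finite upper bound. Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra with Levi factor $\mathfrak l=\mathfrak h\oplus\CC e_\beta\oplus\CC f_\beta$, where $e_\beta\in\g_\beta$, $f_\beta\in\g_{-\beta}$ and $[e_\beta,f_\beta]=\beta^\vee$. Let $V$ be a simple \emph{cuspidal} $\mathfrak l$-module, that is, a simple weight module with finite-dimensional weight spaces on which $e_\beta$ and $f_\beta$ are bijective. Let $\mathfrak u$ act on $V$ by zero. The simple quotient $L^\g_{\mathfrak p}(V)$ of $U\otimes_{U(\mathfrak p)}V$ is called \emph{$\mathfrak{sl}_2$-induced}.

\subsection{Admissible modules}
The level $k$ is fixed as in the introduction. Zhu's algebra of $V_k(\g)$ has the form $U/I_k$, and a $\g$-module is \emph{admissible} if $I_k$ annihilates it. A simple module $M$ is \emph{in the minimal orbit} if the associated variety of $\Ann M\subset U$ is $\overline{\mathbb O}_{min}=\mathbb O_{min}\cup\{0\}$.

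\begin{Th}[{\cite[Main Theorem]{Ara16}, \cite[Proposition 2.10]{AFR17}}]\label{th:adm}
Suppose that $L(\lambda)$ is admissible.
\begin{enumerate}[a)]
\item We have $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z_{\leq0}$ for all positive roots $\alpha$.
\item If $L(\lambda)$ is in the minimal orbit, then $\lambda+\rho\in W(\lambda_a+\rho)$ for one of the weights $\lambda_a$.
\end{enumerate}
\end{Th}

By conjugation, part a) holds for every basis $\pi$.

\begin{Def}\label{def:type}
A weight $\lambda$ is \emph{of type $t$} for $\pi$ if it has a representative with $\lambda_t\notin\Z$, with $\lambda_i\in\Z$ for $i\neq t$, and with
$$\lambda_i-d_i>\lambda_j-d_j\qquad\text{whenever } i\prec j \text{ and } i,j\neq t.$$
We always work with such a representative.
\end{Def}

Since $\varpi_1=\varepsilon_1$ and $ap/q\notin\Z$, each $\lambda_a$ is of type $1$ for the standard basis.

\begin{Lem}\label{lem:adm}
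Let $M$ be a simple admissible module in the minimal orbit.
\begin{enumerate}[a)]
\item If $M=\Lb(\lambda)$, then $\lambda$ is of some type $t$ for $\pi$.
\item If $M'$ is simple and $\Ann M\subset\Ann M'$, then $M'$ is admissible. If also $\dim M'=\infty$, then $M'$ is in the minimal orbit.
\end{enumerate}
\end{Lem}

\begin{proof}
For a) we may assume that $\pi$ is standard. Theorem \ref{th:adm} b) gives the integrality conditions and Theorem \ref{th:adm} a) gives the inequalities. In b) we have $I_k\subset\Ann M'$. The associated variety of $\Ann M'$ is a closed invariant subset of $\mathbb O_{min}\cup\{0\}$, and it is contained in $\{0\}$ only if $U/\Ann M'$ is finite-dimensional.
\end{proof}

\section{Twisted localization}

Let $f$ be a root vector. Let $U_f$ be the Ore localization of $U$ at the powers of $f$, and put $D_fM=U_f\otimes_UM$. If $f$ is injective on $M$, then $M\subset D_fM$. For $x\in\CC$ the finite sum
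$$\Theta^x(u)=\sum_{i\geq0}\binom xi(\ad f)^i(u)\,f^{-i}$$
defines an automorphism of $U_f$ \cite[Section 4]{Mat00}. The element $\Theta^x(u)$ is polynomial in $x$ and equals $f^xuf^{-x}$ for $x\in\Z$. In particular $\Theta^x\Theta^y=\Theta^{x+y}$. The \emph{twisted localization} $D_f^xM$ is the space $D_fM$ with $u$ acting as $\Theta^x(u)$. It is functorial in $M$. The following fact is well known.

\begin{Lem}\label{lem:ann}
We have $\Ann M\subset\Ann D^x_fM$.
\end{Lem}

\begin{proof}
Let $J=\Ann M$, $u\in J$ and $j\geq0$. For large $s$ the element $f^suf^{-j}=\Theta^s(u)f^{s-j}$ lies in $J$. Hence $J$ annihilates $D_fM$. It remains to note that $\Theta^x(J)\subset JU_f$.
\end{proof}

\section{Relation Gelfand--Tsetlin modules}

\subsection{Relation modules}
We recall the definitions of \cite{FRZ19}. A \emph{tableau} $T(l)$ assigns a complex number $l_{ri}$ to each vertex $(r,i)$, $1\leq i\leq r\leq n+1$. Row $n+1$ is the top row, and $|l_r|$ is the sum of row $r$, with $|l_0|=0$. A \emph{set of relations} $\cC$ is a set of arrows, each joining two vertices in adjacent rows or two vertices in the top row. The tableau \emph{satisfies} a downward or horizontal arrow $v\to v'$ if $l_v-l_{v'}\in\Z_{\geq0}$, and an upward one if $l_v-l_{v'}\in\Z_{>0}$. It is a \emph{$\cC$-realization} if it satisfies $\cC$ and if two entries of a row $r\leq n$ differ by an integer exactly when their vertices lie in the same connected component of $\cC$.

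Let $\cB_\cC(T(l))$ be the set of tableaux that satisfy $\cC$ and arise from $T(l)$ by adding integers to entries below the top row. On its span $V_\cC(T(l))$ consider the operators
\begin{equation}\label{eq:GT}
\begin{split}
E_{r,r+1}T(m)&=-\sum_{i=1}^r\frac{\prod_{j=1}^{r+1}(m_{ri}-m_{r+1,j})}{\prod_{j\neq i}(m_{ri}-m_{rj})}\,T(m+\delta^{ri}),\\
E_{r+1,r}T(m)&=\sum_{i=1}^r\frac{\prod_{j=1}^{r-1}(m_{ri}-m_{r-1,j})}{\prod_{j\neq i}(m_{ri}-m_{rj})}\,T(m-\delta^{ri}),\\
E_{rr}T(m)&=\bigl(r-1+|m_r|-|m_{r-1}|\bigr)\,T(m).
\end{split}
\end{equation}
Here $\delta^{ri}$ is the unit vector at $(r,i)$, and tableaux that violate $\cC$ are discarded. The set $\cC$ is \emph{admissible} if, for every $\cC$-realization, no denominator vanishes and \eqref{eq:GT} defines a $\gl_{n+1}$-module. These modules are the \emph{$\Gamma$-relation modules}. The identity matrix acts on them by a scalar, so we need not distinguish between $\gl_{n+1}$ and $\g$.

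The algebra $\Gamma$ is generated by the centers of the algebras $U(\gl_r)$, for the flag $\mathcal F_{st}$ of upper left corners. For $\mathcal F=w\mathcal F_{st}$, the \emph{$\Gamma_{\mathcal F}$-relation modules} are defined by writing $E_{w(i)w(j)}$ for $E_{ij}$ in \eqref{eq:GT}.

\begin{Rem}\label{rem:zero}
The numerators in \eqref{eq:GT} show the following. The step from $T(m)$ to $T(m\pm\delta^{ri})$ has coefficient zero if and only if some downward arrow, in $\cC$ or not, is satisfied by the first tableau and violated by the second.
\end{Rem}

Let $\cS$ consist of all arrows $(r+1,i)\to(r,i)\to(r+1,i+1)$. A tableau with integer entries is \emph{standard} if it satisfies $\cS$, that is, if
\begin{equation}\label{eq:chain}
m_{r+1,1}\geq m_{r1}>m_{r+1,2}\geq\dots\geq m_{rr}>m_{r+1,r+1}\qquad(1\leq r\leq n).
\end{equation}

\begin{Th}[{\cite{GT50}; see \cite[Section 2]{Mol06}}]\label{th:GT}
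If $T(l)$ is standard, then $V_\cS(T(l))$ is the simple finite-dimensional $\gl_{n+1}$-module of highest weight $(l_{n+1,j}+j-1)_j$. A central element of $U(\gl_r)$ acts on $T(m)$ by a symmetric polynomial in row $r$. This polynomial depends only on the element, and every symmetric polynomial occurs.
\end{Th}

\subsection{A family of bounded modules}
Fix $t\in\{1,\dots,n+1\}$. Call the vertices $(r,r)$ with $r\geq t$ \emph{free} and all other vertices \emph{inner}. Let $\cS_t$ be the set of arrows of $\cS$ between inner vertices. A set of relations is \emph{of type $t$} if it consists of $\cS_t$ and at most one arrow, in either direction, between each pair of consecutive free vertices.

If $T(m)$ satisfies $\cS_t$ and has integer inner entries, then deleting the last entry of every row leaves a standard tableau $T(\bar m)$ for $\gl_n$:
$$\bar m_{ri}=m_{r+1,i}\qquad(1\leq i\leq r\leq n).$$

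\begin{Pro}\label{pro:family}
Let $\cC$ be of type $t$.
\begin{enumerate}[a)]
\item The set $\cC$ is admissible.
\item Let $T(l)$ satisfy $\cC$, with inner entries in $\Z$ and free entries outside $\Z$. Suppose that consecutive free vertices are joined in $\cC$ whenever their entries differ by an integer. Then $V_\cC(T(l))$ is a simple bounded $\Gamma$-relation module.
\end{enumerate}
\end{Pro}

\begin{proof}
a) Let $T(l)$ be a $\cC$-realization. The inner vertices form a connected component. Adding a constant to all entries only shifts all $E_{rr}$ by that constant, so we may assume that the inner entries are integers. The free entries in rows $2,\dots,n$ are then not integers. The inner entries of two adjacent rows form an initial segment of the chain \eqref{eq:chain}, so in each row they strictly decrease. Hence no denominator vanishes on $V_{\cS_t}(T(l))$.

Let $R$ be a noncommutative polynomial of degree $d$ in the operators \eqref{eq:GT}, and write $RT(m)=\sum_zR_z\,T(m+z)$ in $V_{\cS_t}(T(l))$. Fix the inner entries of $m$ and let the free ones vary. Whether a tableau is discarded depends only on its inner entries. So each $R_z$ is a rational function of the free entries, regular at their original values.

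Now choose integers $m_{tt},\dots,m_{n+1,n+1}$, each smaller by more than $d$ than the preceding ones and than all inner entries. A tableau within $d$ steps of $T(m)$ is then standard if and only if it satisfies $\cS_t$. For such a choice the $R_z$ therefore compute the action of $R$ in a finite-dimensional module. These choices are Zariski dense. Hence $R$ acts by zero on $V_{\cS_t}(T(l))$ whenever $R=0$ in $U(\gl_{n+1})$, and this space is a module. For the same reason the centers act on it by the polynomials of Theorem \ref{th:GT}.

Finally, add the remaining arrows of $\cC$ one at a time. By Remark \ref{rem:zero}, the tableaux satisfying $(r+1,r+1)\to(r,r)$ span a submodule. Those satisfying the opposite arrow form a basis of the quotient. So $V_\cC(T(l))$ is a subquotient of $V_{\cS_t}(T(l))$.

b) Each row has at most one free entry, so $T(l)$ is a $\cC$-realization. Put $\cB=\cB_\cC(T(l))$. A tableau $T(m)\in\cB$ is determined by $\bar m$ and its weight, since the weight gives the row sums. There are finitely many standard tableaux $T(\bar m)$ with the given top row. Thus the module is bounded.

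A row of a tableau in $\cB$ can be recovered from its set of entries. So $\Gamma$ separates the elements of $\cB$, and every submodule is spanned by tableaux. By \eqref{eq:chain} and the hypotheses, each possible downward arrow is satisfied either by all tableaux in $\cB$ or by none. By Remark \ref{rem:zero}, every step $\pm\delta^{ri}$ inside $\cB$ has a nonzero coefficient.

It remains to join any two distinct $T(m),T(m')\in\cB$ by such steps. By symmetry we may assume that $X=\{v\mid m_v<m'_v\}$ is nonempty. The set $\cC$ has no oriented cycle, because a cycle would contain an upward arrow and could not be satisfied. So some $v\in X$ receives no arrow from $X$. For each arrow $v'\to v$ in $\cC$ we then have $m_{v'}-(m_v+1)\geq m'_{v'}-m'_v$. Hence $T(m+\delta^v)\in\cB$, and we conclude by induction on $\sum_v|m_v-m'_v|$.
\end{proof}

\subsection{Highest weight relation modules}

\begin{Th}\label{th:hw}
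Let $\lambda$ be of type $t$ for $\pi$, and assume that $\alpha_1,\dots,\alpha_{t-1}$ are $\pi$-positive. Let $\cC$ consist of $\cS_t$ and, for each $r>t$, the arrow
$$(r,r)\to(r-1,r-1)\ \text{ if } r\succ t,\qquad (r-1,r-1)\to(r,r)\ \text{ if } r\prec t.$$
Then $\Lb(\lambda)\simeq V_\cC(T(l))$ for a tableau $T(l)$ with inner entries in $\Z$ and free entries in $\lambda_t+\Z$. In particular, $\Lb(\lambda)$ is a bounded $\Gamma$-relation module.
\end{Th}

\begin{proof}
Identify $\gl_n$ with the span of the $E_{ij}$, $i,j\neq t$, keeping the indices in their usual order. Define a weight $\mu$ of $\gl_n$ by $\mu_i=\lambda_i$ for $i\prec t$ and $\mu_i=\lambda_i-1$ for $i\succ t$. Definition \ref{def:type} gives $\mu_i\geq\mu_j$ for $i\prec j$. So $\mu$ is the highest weight, for $\mathfrak b(\pi)$, of a simple finite-dimensional $\gl_n$-module $F$.

Let $T(\bar l)$ be the standard tableau of weight $\mu$ in $F$. Since $1\prec\dots\prec t$, it is a highest weight vector for $\gl_{t-1}$ in the usual sense. By Theorem \ref{th:GT} for $\gl_{t-1}$, this forces $\bar l_{ri}=\bar l_{t-1,i}$ for $i\leq r<t$. Extend $T(\bar l)$ to a tableau $T(l)$ by setting $l_{r+1,i}=\bar l_{ri}$ and
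$$l_{rr}=\begin{cases}
\bar l_{rr}&\text{if } r<t,\\
\lambda_t-t+1&\text{if } r=t,\\
l_{r-1,r-1}&\text{if } r>t,\ r\succ t,\\
l_{r-1,r-1}-1&\text{if } r>t,\ r\prec t.
\end{cases}$$
For $r<t$ the $r$-th rows of $l$ and $\bar l$ coincide. It follows that $T(l)$ satisfies $\cC$, and $V_\cC(T(l))$ is simple and bounded by Proposition \ref{pro:family}.

For $T(m)\in\cB_\cC(T(l))$ put
$$c_r=\begin{cases}
\sum_{i\leq r}(m_{r+1,i}-m_{ri})&\text{if } 0\leq r<t,\\
m_{rr}-m_{r-1,r-1}&\text{if } r>t,\ r\succ t,\\
m_{r-1,r-1}-m_{rr}-1&\text{if } r>t,\ r\prec t.
\end{cases}$$
The relations in $\cC$ give $c_r\in\Z_{\geq0}$, and all $c_r$ vanish for $m=l$. Let $\nu$ be the weight of $T(m)$ and $\omega=(\omega_r)_{r\neq t}$ the weight of $T(\bar m)\in F$. The last line of \eqref{eq:GT} reads
\begin{equation}\label{eq:nu}
\nu_r=\begin{cases}
\omega_r-c_r+c_{r-1}&\text{if } r<t,\\
t-1+m_{tt}+c_{t-1}&\text{if } r=t,\\
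\omega_r+1+m_{rr}-m_{r-1,r-1}&\text{if } r>t.
\end{cases}
\end{equation}
In particular $T(l)$ has weight $\lambda$. Let $\gamma_r$ be the $\pi$-positive root among $\pm(\varepsilon_t-\varepsilon_r)$. Then
\begin{equation}\label{eq:key}
\lambda-\nu=(\mu-\omega)+\sum_{1\leq r<t}c_r\alpha_r+\sum_{r>t}c_r\gamma_r.
\end{equation}
Indeed, in the coordinates $r\neq t$ this is \eqref{eq:nu}, and both sides have coordinate sum zero. Every term on the right is a sum of $\pi$-positive roots. So $\lambda$ is the highest weight of the simple module $V_\cC(T(l))$ for $\mathfrak b(\pi)$.
\end{proof}

\section{Induced relation modules}

\subsection{Localization of relation modules}
The next statement contains Theorem \ref{main1}.

\begin{Th}\label{th:loc}
Let $\cC$ be admissible, let $T(l)$ be a $\cC$-realization, and suppose that $f=E_{21}$ is injective on $M=V_\cC(T(l))$. Remove from $\cC$ the arrows at $(1,1)$ and call the result $\cD$. Then $\cD$ is admissible. For every $x\in\CC$ the tableau $T(l+x\delta^{11})$ is a $\cD$-realization, and
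$$D^x_fM\simeq V_\cD(T(l+x\delta^{11})).$$
\end{Th}

\begin{proof}
Since $fT(m)=T(m-\delta^{11})$, injectivity means that no arrow of $\cC$ leaves $(1,1)$. The removal does not disconnect $(2,1)$ from $(2,2)$. Otherwise we could add $l_{21}-l_{22}$ to the component of $(2,2)$ in $\cD$ and decrease $l_{11}$, which would give a $\cC$-realization with a vanishing denominator. So the $\cD$-realizations are just the $\cC$-realizations with an arbitrarily changed bottom entry. As $l$ and $x$ are arbitrary, it suffices to show that $V^x=V_\cD(T(l+x\delta^{11}))$ is a module isomorphic to $D^x_fM$.

For a noncommutative polynomial $R$ in the operators \eqref{eq:GT}, write $RT(m)=\sum_zR_z(m)T(m+z)$ in the spaces $V^x$. The entry $m_{11}$ occurs in no denominator and in no relation of $\cD$, so $R_z(m)$ is polynomial in $m_{11}$. By Remark \ref{rem:zero} the subspace $M\subset V^0$ is stable under the operators. It contains $T(m-s\delta^{11})$ for each $T(m)\in V^0$ and all large $s$. Hence the $R_z$ vanish identically if $R=0$ in $U(\gl_{n+1})$, and every $V^x$ is a module. Moreover $V^0=D_fM$, because $f$ is bijective on $V^0$ and a power of $f$ moves any vector into $M$.

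Identify $V^x$ with $V^0$ by $T(m+x\delta^{11})\mapsto T(m)$. For $x\in\Z$ this map is $f^x$, so it turns the action of $u\in U$ into that of $f^xuf^{-x}=\Theta^x(u)$. The matrix coefficients of both operators are polynomial in $x$. They therefore agree for all $x$.
\end{proof}

\subsection{\texorpdfstring{$\mathfrak{sl}_2$}{sl2}-induced relation modules}

\begin{Pro}\label{pro:ind}
Let $\lambda$ be of type $t$ for $\pi$, and let $\beta$ be a $\pi$-positive root with $\langle\lambda+\rho_\pi,\beta^\vee\rangle\notin\Z$. Then $f=f_\beta$ is injective on $\Lb(\lambda)$. For $x\in A_{\pi,\beta}$ the module $N=D_f^x\Lb(\lambda)$ is simple, bounded and $\mathfrak{sl}_2$-induced. It is a $\Gamma_{w\mathcal F_{st}}$-relation module whenever $w\alpha_1=\beta$.
\end{Pro}

\begin{proof}
After conjugating by $w^{-1}$ we may assume that $\beta=\alpha_1$ and $w=1$. Then $\lambda_1-\lambda_2\notin\Z$, so $t\in\{1,2\}$. Since $\alpha_1$ is $\pi$-positive, Theorem \ref{th:hw} applies and gives $\Lb(\lambda)\simeq V_\cC(T(l))$. No arrow of $\cC$ leaves $(1,1)$, so $f$ is injective. By Theorem \ref{th:loc}, $N\simeq V_\cD(T(l+x\delta^{11}))$, and $\cD$ is of type $1$.

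Modulo $\Z$ we have $l_{11}\equiv\lambda_1$ and $\{l_{21},l_{22}\}\equiv\{\lambda_1,\lambda_2\}$. So $x\in A_{\pi,\beta}$ says exactly that $l_{11}+x$ is congruent neither to the integer $l_{21}$ nor to $l_{22}$. Hence $N$ is simple and bounded by Proposition \ref{pro:family} b), and $E_{12}$ and $E_{21}$ are bijective on $N$ by \eqref{eq:GT}.

For $r\geq3$ the eigenvalues of $E_{rr}$ on $N$ do not involve the bottom entry, so they are given by the last line of \eqref{eq:nu}. They are integers, bounded above if $r\prec t$ and bounded below if $r\succ t$. Put $H=\sum_{r\geq3}\pm rE_{rr}$, with the plus sign exactly when $r\prec t$. Then $H$ has a largest eigenvalue on $N$. Let $V$ be the corresponding eigenspace.

Split $\g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ according to the sign of $\ad H$. Here $\mathfrak l=\mathfrak h\oplus\CC E_{12}\oplus\CC E_{21}$ and $\mathfrak uV=0$. If $V'\subset V$ is a nonzero $\mathfrak l$-submodule, then $N=U(\mathfrak u^-)V'$, and comparing eigenvalues of $H$ gives $V'=V$. So $V$ is simple and cuspidal, and $N\simeq L^\g_{\mathfrak l\oplus\mathfrak u}(V)$.
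\end{proof}

\section{Simple modules in the minimal nilpotent orbit}

\subsection{Highest weight modules}

\begin{Th}\label{th:min-hw}
If $\lambda=\lambda_a$, or if $L(\lambda)$ is admissible in the minimal orbit, then $L(\lambda)$ is a bounded $\Gamma$-relation module.
\end{Th}

\begin{proof}
The weight $\lambda_a$ is of type $1$, and in the second case $\lambda$ is of some type $t$ by Lemma \ref{lem:adm} a). All $\alpha_r$ are positive for the standard basis, so Theorem \ref{th:hw} applies.
\end{proof}

This is Theorem \ref{main2} (i). Conjugation by $w\in W$ gives the same statement for any other Borel subalgebra containing $\mathfrak h$, with the flag $w\mathcal F_{st}$.

\subsection{Classification of \texorpdfstring{$\mathfrak{sl}_2$}{sl2}-induced modules}

\begin{Th}\label{th:min-ind}
\begin{enumerate}[a)]
\item Let $\pi,\lambda,\beta,x$ be as in Theorem \ref{main2} (ii). Then $D^x_f\Lb(\lambda)$ is a simple $\mathfrak{sl}_2$-induced admissible module in the minimal orbit. It is a bounded $\Gamma_{w\mathcal F_{st}}$-relation module whenever $w\alpha_1=\beta$.
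\item Every simple $\mathfrak{sl}_2$-induced admissible module in the minimal orbit is of this form.
\end{enumerate}
\end{Th}

\begin{proof}
a) Proposition \ref{pro:ind} applies by Lemma \ref{lem:adm} a). The module is then admissible and in the minimal orbit by Lemmas \ref{lem:ann} and \ref{lem:adm} b).

b) Let $M=L^\g_{\mathfrak p}(V)$ be such a module, with $\mathfrak p=\mathfrak l\oplus\mathfrak u$. Choose $\pi$ with $\mathfrak b(\pi)\subset\mathfrak p$. Let $\beta\in\pi$ be the positive root of $\mathfrak l$, and put $e=e_\beta$, $f=f_\beta$, $h=\beta^\vee$. The vectors of $M$ killed by a power of $f$ form a submodule, which does not contain $V$. So $f$ is injective on $M$, and $V\subset M\subset D_fM$.

Take a nonzero $v\in V$ of some weight $\nu$ with $fev=\kappa v$, $\kappa\in\CC$. For $y\in\CC$, regard $v$ as a vector of $D^y_fM$. There it has weight $\nu+y\beta$. It is still killed by $\mathfrak u$, because $[f,\mathfrak u]\subset\mathfrak u$ and $f^{-1}V=V$. Also $\Theta^y(e)=e-y(h+y-1)f^{-1}$, so
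$$\Theta^y(e)v=\bigl(\kappa-y(y+\nu(h)+1)\bigr)f^{-1}v.$$
From now on let $y$ and $y'$ be the roots of this quadratic polynomial. Neither is an integer, since $f^sef^{-s}$ is injective on $V$ for $s\in\Z$.

The vector $v$ generates a submodule $K\subset D^y_fM$ of highest weight $\lambda=\nu+y\beta$. Its quotient $\Lb(\lambda)$ is annihilated by $\Ann M$, by Lemma \ref{lem:ann}, and so is admissible. By Theorem \ref{th:adm} a),
$$\langle\lambda+\rho_\pi,\beta^\vee\rangle=\nu(h)+2y+1=y-y'\notin\Z_{\leq0}.$$
Exchanging $y$ and $y'$ shows that $y-y'\notin\Z$. Thus $\Lb(\lambda)$ is infinite-dimensional, and it is in the minimal orbit by Lemma \ref{lem:adm} b). The number $x=-y$ lies in $A_{\pi,\beta}$, because $x+(y-y')=-y'$.

Finally, $D_fK\subset D^y_fM$, so $D^x_fK\subset D_fM$. This submodule contains $v$ and therefore contains $M$. The map $D_f^xK\to D^x_f\Lb(\lambda)$ does not kill $v$, since $f$ is injective on $\Lb(\lambda)$ by Proposition \ref{pro:ind}. Its restriction to $M$ is a nonzero homomorphism between simple modules. Hence $M\simeq D^x_f\Lb(\lambda)$.
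\end{proof}

This completes the proof of Theorem \ref{main2}.

\end{document}
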